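\documentclass[11pt]{article}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{Unimodular Golay triads exist for all large lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avis and Jedwab showed that 3-phase Golay triads do not exist for lengths congruent to 4 modulo~6, and asked whether they exist for all other lengths.
We prove that when arbitrary phases are allowed, Golay triads exist for every sufficiently large length.
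The same holds for complementary sets of every size $K\ge3$, with a threshold independent of~$K$.
Our sets are nonsingular solutions of the correlation equations, and three is the least size for which this is possible.
For size two, we construct unimodular pairs of every length whose autocorrelation sums decay faster than any power of the length.
\end{abstract}

\section{Introduction}

Golay's complementary pairs \cite{golay}, and the larger complementary sets of Tseng and Liu~\cite{tseng}, are used in radar, in multicarrier transmission~\cite{davis}, and in antenna design~\cite{girnyk}. In these applications the length is prescribed, the entries should have constant modulus, and the number of sequences should be small. The basic existence problem is whether these requirements are compatible.

A length $n$ sequence $A=(A_k)$, with $A_k=0$ unless $0\le k<n$, is \emph{unimodular} if $|A_k|=1$ for $0\le k<n$. Its \emph{aperiodic autocorrelation function} is
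\[
C_A(u)=\sum_k A_k\conj{A_{k+u}}.
\]
Unimodular length $n$ sequences $A^{(0)},\dots,A^{(K-1)}$ form a \emph{Golay set} of size $K$ if
\begin{equation}\label{eq:golay}
\sum_{s=0}^{K-1}C_{A^{(s)}}(u)=0\quad\mbox{for $0<u<n$}.
\end{equation}
Golay sets of size 2 and 3 are called \emph{pairs} and \emph{triads}.

Binary Golay pairs are known for the lengths $2^a10^b26^c$ \cite{turyn}, and do not exist if the length has a prime factor congruent to 3 modulo~4 \cite{eks}. Sivaswamy~\cite{sivaswamy} and Frank~\cite{frank} introduced more phases in order to reach more lengths, but the known constructions of polyphase pairs and triads still cover only a sparse set (see also \cite{craigen,girnyk}). Avis and Jedwab~\cite{avis} found 3-phase triads for all lengths up to 24 that are not congruent to 4 modulo~6, ruled out that congruence class, and asked whether the pattern persists. In the published constructions for arbitrary length that we know, the set size is unbounded. For example, Du and Jiang~\cite{du} obtain 4-phase sets of size $2^{3+\lceil\log_2 r\rceil}$, where $r$ is the number of nonzero digits of $n$ in base~$10^{13}$.

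We shall show that three sequences suffice. Regard \eqref{eq:golay} as $2n-2$ real equations in $Kn$ phases, and call a solution \emph{nonsingular} if the Jacobian there has rank $2n-2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, for every $K\ge3$ and every $n\ge n_0$, there is a nonsingular unimodular Golay set of size $K$ and length~$n$.
\end{theorem}

In particular, the unimodular Golay triads of each large length $n$ include a smooth manifold of dimension $n+2$. No Golay pair of length $n\ge2$ is nonsingular, because two constant phase offsets and one linear offset preserve \eqref{eq:golay}, so that the rank is at most $2n-3$. We cannot decide whether pairs exist for all large lengths, but we can come very close.

\begin{theorem}\label{thm:pairs}
For every $\alpha>0$ there is a constant $c_\alpha$ such that, for every $n$, there are unimodular length $n$ sequences $A,A'$ satisfying $|(C_A+C_{A'})(u)|\le c_\alpha n^{-\alpha}$ for all $u\ne0$.
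\end{theorem}

By contrast, a single unimodular sequence always has $|C_A(n-1)|=1$. Our phases are not restricted to a finite alphabet, so the 3-phase question of \cite{avis} remains open. We have not computed~$n_0$.

The proof of Theorem~\ref{thm:main} uses several classical ideas. We combine three disjointly supported sequences by a Fourier matrix, as in \cite{frank,avis}. Two of them are built with Turyn's product~\cite{turyn} from the factors that give the standard Golay pairs~\cite{davis}. The third is a short chirp, whose spectrum is shaped by the stationary phase principle~\cite{fowle}. The result is nearly a Golay set, and we correct it by the iteration of Graves~\cite{graves}. The main work is to choose the ingredients so that the linearised equations can be solved with bounds independent of~$n$.

In Section~\ref{sec:approx} we construct the approximate Golay set. In Sections~\ref{sec:bezout} and~\ref{sec:phases} we solve two linear problems, and in Section~\ref{sec:existence} we combine the solutions to prove Theorem~\ref{thm:main}. In Section~\ref{sec:pairs} we prove Theorem~\ref{thm:pairs}, and in Section~\ref{sec:open} we list some open questions.

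\section{An approximate Golay set}\label{sec:approx}

In this section, we construct three sequences of total length $n$ whose autocorrelations nearly cancel.

We identify a sequence with its polynomial $\sum A_kz^k$, evaluated on $|z|=1$. The coefficient of $z^u$ in $|A|^2$ is then $\conj{C_A(u)}$; we call $u$ the \emph{shift}. Juxtaposition is the product of polynomials and $\odot$ is the termwise product. We write $\norm{\cdot}$ for the $\ell^2$ norm of the coefficients, and often use $\norm{fg}\le\norm f\max|g|$. For $P$ of length $L$, let $P^*=z^{L-1}\conj{P(z)}$ be its reverse conjugate. For pairs $V=(P,Q)$ and $f=(f_1,f_2)$, regarded as columns, put
\[
|V|^2=|P|^2+|Q|^2,\qquad V^*=(P^*,Q^*),\qquad V\cdot f=Pf_1+Qf_2.
\]
Write $e(t)=e^{2\pi it}$, and let $v(u)$ be the exponent of 2 in~$u$. Set
\[
\rho=8/13,\qquad p=33/32 .
\]
We use small positive constants $\eta,c_0,c_1,\delta$, chosen in that order with $c_0$ a power of~2, and then take $n$ large. Constants implied by $O$, $\ll$ and $\asymp$ may depend on $\eta$ and $c_0$, but not on $c_1$, $\delta$, $K$ or~$n$.

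\subsection*{The pair}
We write Turyn's product in matrix form (compare~\cite{budisin}). For a pair $V=(P,Q)$ of length $L$, let $V^\perp=(-Q^*,P^*)$ and let $M(V)$ be the matrix with columns $V,V^\perp$. This matrix is $|V|$ times a unitary matrix, and its determinant is $z^{L-1}|V|^2$. For a pair $T$ of length $g$, define a pair $V\circ T$ of length $Lg$ by
\[
M(V\circ T)(z)=M(V)(z)\,M(T)(z^L).
\]
This product is associative. Call $T$ \emph{split} if, at each position, one of its two entries is zero and the other has modulus~1. In that case $V\circ T$ is a concatenation of $g$ blocks, each a unimodular multiple of $V$ or $V^\perp$. So $V\circ T$ is unimodular if $V$ is, and split if $V$ is.

We use the split pairs $T_\beta=(e^{-i\beta},e^{i\beta}z)$, for which
\[
M(T_\beta)=\Delta_\beta R,\qquad
\Delta_\beta(z)=\begin{bmatrix}e^{-i\beta}&0\\0&e^{i\beta}z\end{bmatrix},\qquad
R=\begin{bmatrix}1&-1\\1&1\end{bmatrix}.
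\]
We also use the unimodular pairs
\[
N_{\beta,\kappa}=\big(e^{-i\beta}-e^{i(\beta+\kappa)}z,\ e^{-i\beta}+e^{i(\beta-\kappa)}z\big),
\]
which satisfy $N_{\beta,0}=(1,1)\circ T_\beta$ and $|N_{\beta,\kappa}|^2=4+4\sin\kappa\,\re(-ie^{2i\beta}z)$.

Since $\log_210$ is irrational, every large $n$ can be written as
\[
n=2m+r,\qquad \delta n\le r\le2\delta n,\qquad m=2^kG,
\]
where $G\ge10$ is a power of 10 bounded in terms of~$\delta$. The half sum and half difference of a binary Golay pair of length $G$ form a real split pair $\Gamma$ with $|\Gamma|^2=G$. Put
\[
J=\lfloor\tfrac23\log_2n\rfloor,\qquad \beta_j=\eta\rho^j\quad(1\le j<J),\qquad \beta_0=\beta_2/4-\pi/16 .
\]
Let $T'=\Delta_{\beta_1}(z)N_{\beta_2,\kappa'}(z^2)$. This is a split pair of length 4, equal to $T_{\beta_1}\circ T_{\beta_2}$ when $\kappa'=0$. Define unimodular pairs $H$ of length $B=m/16$ and $V=(P,Q)$ of length $m$ by
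\begin{align}
H&=N_{\beta_0,\kappa}\circ T'\circ T_{\beta_3}\circ\dots\circ T_{\beta_{J-1}}\circ\Gamma\circ T_0\circ\dots\circ T_0,\label{eq:H}\\
V&=H\circ T_0\circ T_0\circ T_{\pi/4}\circ T_0.\label{eq:V}
\end{align}

It remains to choose $\kappa$ and $\kappa'$. Take $\sin\kappa=a$ and $\sin\kappa'=-a'$, where $a'=a/(16+17a)$. Let $\zeta=-ie^{2i\beta_0}$, so that $\zeta^4=-ie^{2i\beta_2}$. Writing $\zeta z=e(t)$, we have
\[
|V|^2=2mS,\qquad S=(1+a\cos2\pi t)(1-a'\cos8\pi t).
\]
Let $S_0=(1+a)(1-a')=1+15a/16+O(a^2)$. By continuity we can choose $a\asymp\delta$ so that $2mS_0=n$. The choice of $a'$ makes $S_0-S$ vanish to order 4 at $t=0$. With $c=\cos2\pi t$, expansion in $a$ gives
\[
S_0-S=a(1-c)^2\big(\tfrac12(c^2+2c+2)+O(a)\big).
\]
Therefore
\begin{equation}\label{eq:sigma}
|V|^2=n-r\sigma(t),
\end{equation}
where $\sigma$ is an even trigonometric polynomial of degree 5 and mean 1, and $\sigma(t)\asymp\sin^4\pi t$.

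\subsection*{The chirp}
We now supply the missing spectrum $r\sigma$. Define $t:[0,r]\to[0,1]$ by $x=r\int_0^{t(x)}\sigma$, let $\phi'=t$, and put
\[
W_k=\zeta^ke(\phi(k))\quad\mbox{for $0\le k<r$}.
\]
Van der Corput's second derivative test \cite[Ch.~V, \S4]{zygmund} bounds $\sum_{a\le k\le b}e(\psi(k))$ by $O\big((\psi'(b)-\psi'(a)+1)(\lambda^{-1/2}+1)\big)$ when $\psi''\ge\lambda>0$. Since $\phi''\gg1/r$, it gives
\begin{equation}\label{eq:Wsup}
\max|W|\ll\sqrt r.
\end{equation}
We also use the following standard consequence of Poisson summation and repeated integration by parts. Let $X\ge1$ and $0<\Delta\le1$. Suppose that $\chi$ is supported on an interval of length $O(X)$, on which $\chi^{(j)}\ll X^{-j}$ for $j\ge0$, $\operatorname{dist}(\psi',\Z)\gg\Delta$, and $\psi^{(j+1)}\ll\Delta X^{-j}$ for $j\ge1$. Then
\begin{equation}\label{eq:nonstat}
\sum_k\chi(k)e(\psi(k))\ll X(X\Delta)^{-q}\quad\mbox{for each fixed $q$}.
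\end{equation}

\begin{lemma}\label{lem:chirp}
The coefficient $E_0(u)$ of $z^u$ in $|V|^2+|W|^2$ is zero for $u\ge r$, and
\[
E_0(u)\ll\begin{cases}(r/u)^{1/5}+\min(u^2,\,u^{-5}n\log n)&\mbox{for $0<u\le r/2$},\\ (r/(r-u))^{1/5}&\mbox{for $r/2<u<r$}.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $\psi(x)=\phi(x+u)-\phi(x)$. By \eqref{eq:sigma},
\[
\zeta^{-u}E_0(u)=\sum_{0\le k<r-u}e(\psi(k))-\int_0^re(ut(x))\,dx ,
\]
and the integral is zero for $u>5$. Since $|\psi(k)-ut(k)|\le u(t(k+u)-t(k))$ and $t$ is monotone, we have $E_0(u)\ll u^2$.

For $0<x\le3r/4$ we have $t\asymp(x/r)^{1/5}$, $t'\asymp t/x$ and $t^{(j)}\ll t/x^j$; also $t(r-x)=1-t(x)$. Let $5<u\le r/2$, so that $1-\psi'\gg1$. Partition $[0,r-u]$ smoothly into two end pieces of length $O(u)$, and $O(\log n)$ pieces whose length and distance from the nearer end are $\asymp X$ for some $X\ge u$. On an end piece, $\psi'\asymp(u/r)^{1/5}$ and the variation of $\psi'$ is $O((u/r)^{1/5})$, so summation by parts gives $O((r/u)^{1/5})$. On each other piece, \eqref{eq:nonstat} applies with $X\Delta\asymp u(X/r)^{1/5}$, and $q=5$ gives $O(r/u^5)$.

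For $u>r/2$ we have $\psi'\gg1$ and $1-\psi'\asymp((r-u)/r)^{1/5}$, with variation of at most the latter order. Summation by parts gives the result.
\end{proof}

For functions $E$ on $\{1,\dots,n-1\}$, define
\[
\norm E_w^2=\frac1n\sum_u\frac{|E(u)|^2}{w(u)^2},\qquad
w(u)=\begin{cases}\max\big(\rho^{v(u)},(u/n)^p\big)&\mbox{for $u\le n/2$},\\(1-u/n)^p&\mbox{for $u>n/2$}.\end{cases}
\]

\begin{proposition}\label{prop:small}
We have $\norm{E_0}_w^2\ll\delta^{2/5}$ and $\norm{(1-u/n)^{2/3}}_w\ll1$.
\end{proposition}
\begin{proof}
A maximum is at least any weighted geometric mean, so for $u\le n/2$,
\[
w(u)^{-2}\le\rho^{-1.42v(u)}(n/u)^{0.58p}\le1.995^{v(u)}(n/u)^{0.599}.
\]
The sum of a decreasing function $g\ge0$ over the positive multiples of $2^j$ is at most $2^{-j}\int g$. Summing over $j$ gives $\sum_u1.995^{v(u)}g(u)\ll\int g$. This proves the second claim for the range $u\le n/2$, and for $u>n/2$ it holds because $4/3-2p>-1$.

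In the same way, the term $(r/u)^{1/5}$ in Lemma~\ref{lem:chirp} contributes
\[
\ll\frac1n\int_0^r(n/u)^{0.599}(r/u)^{0.4}\,du\ll\delta^{2/5}
\]
to $\norm{E_0}_w^2$. On $r/2<u<r$ we have $n/u\asymp1/\delta$ and our bound for $E_0$ is increasing, so comparison with an integral again gives $O(\delta^{2/5})$ if we omit the largest $u$ of each valuation. The omitted terms contribute $O(\delta^{-2p}n^{-3/5}\log n)=o(1)$. Finally $w(u)\ge u^{-3/4}$ for $u\le n/2$, so the remaining term contributes
\[
\ll\frac1n\sum_uu^{3/2}\min(u^4,\,u^{-10}n^2\log^2n)\ll n^{-1/14}\log^2n=o(1).\qedhere
\]
\end{proof}

\section{A B\'ezout equation}\label{sec:bezout}

In this section, we solve the equation $V^*\cdot f=E$ with control of $f$ near its ends. For a (vector-valued) sequence $f$ of length $L$, let $[f]$ be the least number such that, for every $j\le L$, the first $j$ terms and the last $j$ terms of $f$ each have norm at most $(j/L)^{1/3}[f]$.

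\begin{proposition}\label{prop:bezout}
For every $E=\sum_{k=0}^{2m-2}E_kz^k$ there is a pair $f$ of length $m$ such that $V^*\cdot f=E$ and
\begin{equation}\label{eq:bezout}
[f]^2\ll\frac1m\sum_k\Big(\frac m{\min(k+1,\,2m-1-k)}\Big)^{2p}|E_k|^2.
\end{equation}
\end{proposition}

Cut the product \eqref{eq:H}, \eqref{eq:V} between two factors, so that the initial part $V_L$ has length $L$ with $8\le L<m$. Let the next factor be $T$, of length $g\in\{2,G\}$. Each of $V$ and $V^\perp$ then has the form $V_L\circ U$, where $U$ is split and has length $m/L$. The \emph{height} of a pair $(a,b)$ is $\max_k(|a_k|+|b_k|)$. We write $\cof M=(\det M)(M^{\rm T})^{-1}$ for the cofactor matrix.

\begin{lemma}\label{lem:unit}
For $0\le j\le g-2$ there is a pair $y$ of degree at most $m/L-2$ with $U\cdot y=z^j$. Its height is at most $1$ if $L\ge2^JG$, and is bounded in terms of $G$ otherwise.
\end{lemma}
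\begin{proof}
We use induction on decreasing $L$. Write $U=(U_1,U_2)=T\circ U'$, and take $y'$ of degree less than the length of $U'$ with $U'\cdot y'=1$. To begin, $U'$ is $(1,0)$ or $(0,1)$ and we take $y'=U'$. The pair $x=z^j\cof M(T)\,y'(z^g)$ satisfies $U\cdot x=gz^{g-1+j}$.

One of $U_1,U_2$ has a constant term of modulus 1, say $U_1$. Choose $h$ of degree at most $g-2$ with $x_2+hU_1\equiv0\pmod{z^{g-1}}$. Since $U\cdot x\equiv0$, we also have $x_1-hU_2\equiv0$. Therefore
\[
y=\frac{x+h\,(-U_2,U_1)}{gz^{g-1}}
\]
is a polynomial solution of the required degree. Its height exceeds that of $y'$ by a factor bounded in terms of~$g$. If $g=2$, then the components of $x$ are supported on opposite parities, and both the height of $x$ and the modulus of the constant $h$ are at most the height of $y'$. Since $U$ has height 1, the height then does not increase. The case $g=G$ occurs only once.
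\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bezout}]
Measure $E$ in the norm whose square is the right side of \eqref{eq:bezout}, and suppose that it has norm~1. By iteration, it is enough to find $f$ with $[f]\ll1$ for which $V^*\cdot f-E$ has norm $O(\delta)$.

The lowest seven coefficients of $E$ are $O(m^{1/2-p})$. We can match them using a pair $f$ of degree at most 6 whose coefficients obey the same bound. Then $[f]\ll1$, and $V^*\cdot f$ has norm $O(1)$. The highest seven coefficients are treated likewise, so we may assume that all fourteen vanish. Reverse conjugation exchanges the lower and upper halves of $E$, and exchanges $V^*$ with $V$. Moreover $V^*$ equals $V^\perp$ up to order and sign. So it suffices to treat $E$ supported on $[7,m-1]$, for both $V$ and~$V^\perp$.

Split $E$ into pieces $z^{(j+1)L-1}c(z)$ with $\deg c\le L$, where $L$ and $j$ are as in Lemma~\ref{lem:unit}. Each piece satisfies $\norm c\le\sqrt m\,(gL/m)^p$. For such a piece take
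\[
f=\frac{c(z)}{2L}\,\cof M(V_L)(z)\,y(z^L).
\]
Then $\deg f\le m-1$. Since $\det M(V_L)=2LSz^{L-1}$, we have
\[
(V_L\circ U)\cdot f=S\,z^{(j+1)L-1}c .
\]
Summing over the pieces gives $SE$ in place of $E$. The error has norm $O(\delta)$, because $S-1$ has degree 5 and coefficients $O(\delta)$.

It remains to bound $[f]$. Let $y$ have height $h$. Each coefficient of $y$ contributes to $f$ a term of length at most $2L$ and norm $O(h\norm c/\sqrt L)$. So a segment of $f$ of length $\ell\ge L$ has norm $O(h\norm c\sqrt\ell/L)$. An end segment of length $\ell<L$ meets only one term, and involves only the first or last $\ell$ coefficients of $M(V_L)$. Let $L'\ge\ell$ be the least length at which the product can be cut. The first or last $L'$ coefficients of a column of $M(V_L)$ form a unimodular multiple of $V_{L'}$ or $V_{L'}^\perp$. The segment therefore has norm $O(h\norm c\sqrt{L'}/L)$. Either $L'\le8\ell$, or $L'=2^JG\le G\ell$; in both cases $\sqrt{L'}\ll\sqrt m\,(\ell/m)^{1/3}$ for large~$n$. Thus
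\[
[f]\ll h\sqrt m\,\norm c/L\ll hg^p(L/m)^{1/32}.
\]
The pieces with $L\ge2^JG$ give a geometric series with sum $O(1)$. The others have $L\le n^{2/3}$ and contribute $o(1)$ in total.
\end{proof}

\section{Phase perturbations of the pair}\label{sec:phases}

Proposition~\ref{prop:bezout} is too weak at small shifts. In this section, we show that the angles $\beta_j$ allow these shifts to be controlled by changing only the phases of~$V$. For a unimodular pair $U$ and a real pair $\theta$ of the same length, the first-order change in $|U|^2$ under $U\mapsto e^{i\theta}\odot U$ is
\[
D_U\theta=2\re\big(\conj{U(z)}\cdot(i\theta\odot U)(z)\big).
\]

\begin{proposition}\label{prop:phases}
Let $E$ be supported on the integers $u$ with $0<u\le c_0B$ and $v(u)\le J-2$. There is a real pair $\theta$ such that $D_H\theta$ agrees with $E$ at all shifts $0<u\le c_0B$, and
\[
\norm\theta^2\ll\frac1n\sum_u\rho^{-2v(u)}|E(u)|^2 .
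\]
\end{proposition}

We argue by duality. For a Laurent polynomial $\lambda$, put
\[
\cN_U(\lambda)=\sum_k\big(\im\conj{U_k}(\lambda U)_k\big)^2,
\]
where the sum includes both components of $U$. If $\lambda$ is real on the unit circle, then $2\cN_U(\lambda)^{1/2}$ is the norm of the functional $\theta\mapsto\int\lambda\,D_U\theta$. We first consider the Golay pairs
\[
H_j=(1,1)\circ T_{\beta_j}\circ\dots\circ T_{\beta_{J-1}}\circ\Gamma\circ T_0\circ\dots\circ T_0
\]
of length $B/2^j$. They satisfy $H_j(z)=R\,\Delta_{\beta_j}(z)H_{j+1}(z^2)$, and so the second component of $H_j$ is $(-1)^k$ times the first.

\begin{lemma}\label{lem:odd}
Let $j\le J-2$ and $L=B/2^j$. If $\mu$ is supported on the odd integers in $[-c_0L,c_0L]$, then $\cN_{H_j}(\mu)\gg\beta_j^2L\norm\mu^2$.
\end{lemma}
\begin{proof}
All implied constants in this proof are absolute. Let $\ell=c_0L$ and $\beta=\beta_j$, and let $Z_q$ denote termwise multiplication by $(-1)^{\lfloor k/2^q\rfloor}$. Let $b=(b_1,b_2)$ be the binary pair obtained from $H_j$ by setting all angles to zero. Then
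\[
H_j=\exp\Big(-i\sum_{0\le q<J-j}\beta_{j+q}Z_q\Big)b .
\]
Applying any product of these $Z_q$ to $b$ amounts, up to a constant, to setting some angles to $\pi/2$. The result therefore has modulus $\sqrt{2L}$, and its end segments of length $\ell$ or $2\ell$ have modulus $O(\sqrt\ell)$. In particular, its product with $\mu$ has norm $O(\sqrt\ell\norm\mu)$ outside $[0,L)$.

We claim that, for $\nu,\nu'$ supported on $[-\ell,\ell]$,
\begin{equation}\label{eq:cross}
\ip{\nu b_1}{\nu'b_2}\ll\ell\norm\nu\norm{\nu'}.
\end{equation}
Since the last factor of $b$ is $T_0$, we can write $b_1=f-z^{L/2}g^*$ and $b_2=g+z^{L/2}f^*$. The contributions from equal halves cancel because $f\conj g=g^*\conj{f^*}$. The contributions from opposite halves involve only end segments of length $2\ell$ of $f$ and $g$. This proves the claim.

Write $\mu=\mu_1+i\mu_2$ with real coefficients, and put $x=\mu_1b$ and $x'=\mu_2b$. Since $\mu_1$ has odd support, $Z_0x=-\mu_1(Z_0b)=-\mu_1(b_2,b_1)$. So \eqref{eq:cross} gives
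\begin{equation}\label{eq:orth}
\ip{x'}{Z_0x}\ll\ell\norm{\mu_1}\norm{\mu_2}.
\end{equation}
Let $y=b\odot\im(\conj{H_j}\odot\mu H_j)$, with termwise conjugation, so that $\cN_{H_j}(\mu)=\norm y^2$. If $j=0$, then on $[0,L)$ we have
\[
y=(\cos2\beta)x'+(\sin2\beta)Z_0x+O(\eta\sqrt L\norm\mu),
\]
where the error is measured in norm. As $2\beta$ is close to $-\pi/8$, the result follows from~\eqref{eq:orth}.

Now let $j\ge1$. Expanding the exponentials gives, on $[0,L)$,
\begin{equation}\label{eq:expand}
y=x'+2\beta Z_0x+\sum_{q\ge1}\beta_{j+q}\big(Z_qx-\mu_1(Z_qb)\big)+O(\beta^2\sqrt L\norm\mu).
\end{equation}
We shall take the inner product with $Z_0x$. Both $Z_qx$ and $\mu_1(Z_qb)$ have norm $\norm x=\sqrt{2L}\norm{\mu_1}$. The terms with $q\ge2$ therefore contribute at most
\[
2\beta\,\frac{\rho^2}{1-\rho}\norm x^2=\frac{64}{65}\cdot2\beta\norm x^2 .
\]
For $q=1$, write $b=R\big(f(z^2),zg(z^2)\big)$, where now $(f,g)$ is the binary pair belonging to $H_{j+1}$. Then $g_k=(-1)^kf_k$, so
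\[
Z_0b=R\big(f(z^2),-zg(z^2)\big),\qquad Z_1b=R\big(g(z^2),zf(z^2)\big).
\]
Since $R^{\rm T}R=2I$ and the real inner product is symmetric, $\ip{\mu_1(Z_1b)}{Z_0x}=0$. Next write $\mu_1=z\nu(z^2)$ and $\tilde\nu(z)=\nu(-z)$. Then
\[
\ip{Z_1x}{Z_0x}=-2\sum_k(-1)^k\big((\nu f)_k^2+(\nu g)_k^2\big)=-2\ip{\nu f}{\tilde\nu g}-2\ip{\tilde\nu f}{\nu g},
\]
which is $O(\ell\norm{\mu_1}^2)$ by \eqref{eq:cross} for $(f,g)$.

Restricting these inner products to $[0,L)$ changes each by at most the product of the norms outside $[0,L)$. With $Y=\norm y/\sqrt L$, we therefore obtain from \eqref{eq:orth} and \eqref{eq:expand} that
\[
\beta\norm{\mu_1}\ll Y+c_0\norm{\mu_2}+c_0\beta\norm{\mu_1}+\beta^2\norm\mu .
\]
Directly from \eqref{eq:expand} we also have $\norm{\mu_2}\ll Y+\beta\norm\mu$. For small $\eta$ and $c_0$, these two inequalities give $\beta\norm\mu\ll Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phases}]
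In $\cN_{H_j}$, even shifts contribute equally to the two components and odd shifts contribute with opposite signs. The cross terms therefore cancel, and for $\mu$ of odd support
\[
\cN_{H_j}\big(\lambda(z^2)+\mu\big)=2\cN_{H_{j+1}}(\lambda)+\cN_{H_j}(\mu).
\]
By induction and Lemma~\ref{lem:odd}, every $\lambda$ supported on $[-c_0B,c_0B]$ satisfies
\begin{equation}\label{eq:lower}
\cN_{H_0}(\lambda)\gg B\sum_{v(u)\le J-2}\rho^{2v(u)}|\lambda_u|^2 .
\end{equation}
Each component of $H$ is obtained from that of $H_0$ by multiplying termwise by a unimodular sequence $1+O(\delta)$ of period 16. This has no effect on the contribution of shifts divisible by 16. It therefore changes $\cN^{1/2}$ by at most $O(\delta\sqrt B)$ times the norm of the part of $\lambda$ with $v(u)\le3$. So \eqref{eq:lower} also holds for~$H$.

Now restrict to $\lambda$ with $\lambda_{-u}=\conj{\lambda_u}$. By \eqref{eq:lower} and the Cauchy--Schwarz inequality,
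\[
\Big|\re\sum_{u>0}\conj{\lambda_u}E(u)\Big|^2\ll\cN_H(\lambda)\cdot\frac1n\sum_u\rho^{-2v(u)}|E(u)|^2,
\]
and the result follows by duality.
\end{proof}

The last four factors of \eqref{eq:V} allow us to carry out such perturbations far from the ends of $V$. They also allow a phase perturbation to imitate a B\'ezout term.

\begin{lemma}\label{lem:blocks}
Let $\theta$ be a real pair and $f$ a complex pair, both of length $B$. There is a real pair $\Theta$ supported on $[2B,13B)$, with $\norm\Theta\ll\norm\theta+\norm f$, such that $D_V\Theta$ agrees with $D_H\theta+zV^*\cdot f$ at all shifts $0<u\le B$.
\end{lemma}
\begin{proof}
For $0\le q<16$, block $q$ of $V$ is $\omega_qH$ for even $q$ and $\omega_qH^\perp$ for odd $q$, where $|\omega_q|=1$. Multiplying out the last four factors gives
\[
\begin{array}{c|rrrr}
q&2&6&4&12\\\hline
\omega_q/\omega_{q-1}&-1&1&-i&i\\
\omega_{q+1}/\omega_q&-1&-1&1&1
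\end{array}
\]
For real pairs $\theta',\theta''$, let $\Theta$ equal
\[
\theta/4-\theta'/2,\qquad\theta/4+\theta'/2,\qquad\theta/4-\theta''/2,\qquad\theta/4+\theta''/2
\]
on blocks $2,6,4,12$ respectively, and zero elsewhere. Only equal and adjacent blocks interact at shifts at most $B$. Equal blocks give $D_H\theta$. By the table, the right neighbours give zero in total, and the left neighbours give
\[
z\,(H^\perp)^*\cdot\big(i(\theta'+i\theta'')\odot H\big).
\]
Since $V^*\equiv\conj{\omega_{15}}(H^\perp)^*\pmod{z^B}$, it suffices to choose $i(\theta'+i\theta'')\odot H=\conj{\omega_{15}}f$.
\end{proof}

\section{Existence result for $K\ge3$}\label{sec:existence}

In this section, we prove Theorem~\ref{thm:main}. Let $\xi=e(1/K)$ and
\[
X_0=P,\qquad X_1=z^{m+r}Q^*,\qquad X_2=z^mW,
\]
with $X_j=0$ for the other $j\in\Z_K$. The supports of $X_0,X_1,X_2$ partition $[0,n)$. So the $K$ sequences $A^{(s)}=\sum_j\xi^{js}X_j$ are unimodular, and $K^{-1}\sum_s|A^{(s)}|^2=\sum_j|X_j|^2$.

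For real $\theta=(\theta_{s,k})$, multiply $A^{(s)}_k$ by $e^{i\theta_{s,k}}$, and let $F(\theta)(u)$ be the resulting coefficient of $z^u$ in $K^{-1}\sum_s|A^{(s)}|^2$, for $0<u<n$. Then $F(0)=E_0$, and we seek a zero of~$F$. Define $[\theta]$ by giving the $k$th term of $\theta$ the squared norm $K^{-1}\sum_s\theta_{s,k}^2$. Let $D$ be the derivative of $F$ at~$0$. If $\dot X_j$ is the first-order change in $X_j$, then $D\theta$ consists of the coefficients at positive shifts of
\[
2\re\big(\conj{X_0}\dot X_0+\conj{X_1}\dot X_1+\conj{X_2}\dot X_2\big).
\]
Suppose that $X_j$ has the nonzero entry $x$ at position $k$. We use two kinds of perturbation there.
\begin{enumerate}
\item[(i)] If $\theta_{s,k}$ is independent of $s$, then only the phase of $x$ changes. In this way we can realise any $D_V\Theta$.
\item[(ii)] If $\theta_{s,k}=2\re(\gamma\xi^s)$, then $\dot X_{j+1}$ and $\dot X_{j-1}$ have entries $i\gamma x$ and $i\conj\gamma x$, and nothing else changes. Since $K\ge3$, these two indices are distinct. So we can prescribe $\dot X_0$ on the support of $X_1$, and $\dot X_1$ on the support of $X_0$. The side effect is an entry of $\dot X_2$ of no greater modulus.
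\end{enumerate}

\begin{proposition}\label{prop:inverse}
The map $D$ has a real-linear right inverse $\Lambda$ satisfying $[\Lambda E]\ll\norm E_w$.
\end{proposition}
\begin{proof}
All choices below can be made linearly in $E$. Define $\norm\cdot_d$ in the same way as $\norm\cdot_w$, but with the weight $(\min(u,n-u)/n)^p$. We first find a right inverse that is bounded for this larger norm.

Let $\norm E_d=1$. Apply Proposition~\ref{prop:bezout} to write the part of $E$ with $u\le m$ as $zV^*\cdot f_-$, and the part with $u>m$ as $z^{r+1}V^*\cdot f_+$, where $[f_\pm]\ll1$. Then $f=f_-+z^rf_+$ has length $m+r$ and satisfies $zV^*\cdot f=E$. Write $f=f'+f''$, where $f'$ consists of the terms of degree less than $c_1n$. We have $\norm{f'}\ll c_1^{1/3}$, and we may assume that $2r<c_1n<B$.

Use (ii) to prescribe $\dot X_0=z^mf''_1$ and $\dot X_1=(z^mf''_2)^*$, the reversal being taken at length~$n$. This perturbation has $[\theta]\ll1$. Since $X_1^*=Q$, its image under $D$ is $zV^*\cdot f''$ plus a term from $\dot X_2$. That term is supported on the shifts between $c_1n/2$ and $m+r$, so by \eqref{eq:Wsup} its $d$-norm is $O(c_1^{-p}\sqrt\delta)$.

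Use (i) and Lemma~\ref{lem:blocks} to imitate $zV^*\cdot f'$. This perturbation vanishes within $2B$ of both ends, so it has $[\theta]\ll\norm{f'}$. The error is supported on the shifts between $B$ and $m+B$. Since $|V|\ll\sqrt n$, its $d$-norm is $O(\norm{f'})=O(c_1^{1/3})$.

Choosing $c_1$ and then $\delta$ small makes the total error at most $1/2$. Iteration gives a right inverse that is bounded for $\norm\cdot_d$.

Now let $\norm E_w=1$, and let $E_1$ be the part of $E$ on which $u\le c_0B$ and $\rho^{v(u)}>(u/n)^p$. Then $\norm{E-E_1}_d\ll1$. On the support of $E_1$ we have $v(u)\le J-2$, since otherwise $\rho^{v(u)}\ll n^{-0.46}$ and $(u/n)^p\gg n^{-0.35}$. Proposition~\ref{prop:phases}, Lemma~\ref{lem:blocks} and (i) give $\theta$ with $[\theta]\ll1$ such that $D\theta$ agrees with $E_1$ at all shifts up to $c_0B$. The rest of $D\theta$ is supported on the shifts between $c_0B$ and $m$, and has $\ell^2$ norm $O(\sqrt n)$. So $\norm{E-D\theta}_d\ll1$, and we finish by applying the first right inverse to $E-D\theta$.
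\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F(\theta)=E_0+D\theta+F_2(\theta)$. With $h(x)=e^{ix}-1-ix$, we have
\[
F_2(\theta)(u)=\frac1K\sum_s\sum_{0\le k<n-u}A^{(s)}_{k+u}\conj{A^{(s)}_k}\,h(\theta_{s,k+u}-\theta_{s,k}).
\]
Only the first and last $n-u$ positions occur, and $|h(x)-h(y)|\le(|x|+|y|)|x-y|$. The Cauchy--Schwarz inequality therefore gives
\[
|F_2(\theta)(u)-F_2(\theta')(u)|\ll(1-u/n)^{2/3}\big([\theta]+[\theta']\big)[\theta-\theta'].
\]
By Propositions~\ref{prop:small} and~\ref{prop:inverse}, there is $\varepsilon>0$, independent of $\delta$, $K$ and $n$, such that $E\mapsto F_2(\Lambda E)$ has Lipschitz constant at most $1/2$ on the ball $\norm E_w\le\varepsilon$. By Proposition~\ref{prop:small} we may choose $\delta$ so that $\norm{E_0}_w<\varepsilon/2$ for all large~$n$. Then $E\mapsto-E_0-F_2(\Lambda E)$ is a contraction of this ball into its interior. Its fixed point satisfies $F(\Lambda E)=0$, and so gives a Golay set.

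The derivative of $F\circ\Lambda$ at the fixed point differs from the identity by at most $1/2$ in norm. The derivative of $F$ is therefore onto, and the Golay set is nonsingular.
\end{proof}

\section{Nearly complementary pairs}\label{sec:pairs}

In this section, we prove Theorem~\ref{thm:pairs}. We use one chirp that travels slightly more than once around the circle, and divide it between two sequences $U$ and $Y$ so that its overlapping ends do not interact. Implied constants may now depend on $\alpha$. A quantity is \emph{negligible} if it is $O(n^{-\alpha})$.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We may assume that $n$ is large. Let $N=n^\varepsilon$, where $\varepsilon$ is small in terms of $\alpha$, and let $k_0=(n-1)/2$. Let $\Psi$ be the smooth step from $0$ to $\pi/2$ given on $(0,1)$ by
\[
\Psi(y)=\frac\pi2\cdot\frac{e^{-1/y}}{e^{-1/y}+e^{-1/(1-y)}}.
\]
Put
\[
h(t)=\tfrac2\pi\big(\Psi(Nt)-\Psi(Nt-N)\big),\qquad
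\chi(t)=\tfrac2\pi\big(\Psi(3Nt-1)-\Psi(3Nt-3N-1)\big).
\]
The integer translates of each function sum to 1, and $h\gg1$ on the support of~$\chi$. Let $\tau=\nu h+N^{10}$, where $\nu=n/2+O(N^{10})$. Since $h^{(j)}\ll N^jh^{1-\varepsilon}$, we have $\tau^{(j)}\ll N^{2j}\tau$.

Let $t(x)$ satisfy $t'=1/\tau(t)$ while $0\le t\le1+1/N$. At each end, let $t'$ fall smoothly to zero over a further interval of length $N^8$. Choose $\nu$ and the origin so that $t$ is constant precisely on $x\le2N^8$ and on $x\ge k_0-N^8$. The local scale $X(x)=\tau(t(x))/N^2\ge N^8$ satisfies $X'\ll1$, and $t^{(j)}\ll N^{-2}X^{-j}$ for $j\ge1$.

Let $\phi'=t$ and $a_k=e\big(\phi(k)+\theta(t(k))\big)$. Here $\theta$ is a correction, initially zero, whose derivative is supported in the support of~$\chi$. We normalise the phase to vanish at $k_0$. Let $s_k=\pm1$ repeat periodically the coefficients of $\prod_{j<q}(1-z^{2^j})$, where $q$ is a large constant. For $k\ge0$ define
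\begin{align*}
U_k&=ia_k\cos\Psi(Nt(k)-2)\,\big(\sin\Psi(k/N^8)+is_k\cos\Psi(k/N^8)\big),\\
Y_k&=a_k\sin\Psi(Nt(k)-2)\,\cos\Psi\big(\tfrac12+(k-k_0)/N^8\big).
\end{align*}
Our pair is $(Y+U)\pm i(Y-U)^*$, the reversal being taken at length~$n$. It is unimodular: for $|k-k_0|\ge N^8/2$ one summand vanishes and the other has modulus 1, and for the remaining $k$ we use $\conj{a_{2k_0-k}}=a_k$ and $\Psi(1-y)=\pi/2-\Psi(y)$. Its squared modulus is $4(|U|^2+|Y|^2)$. We must therefore make the coefficient $c(u)$ of $z^u$ in $|U|^2+|Y|^2$ negligible for all $u>0$.

\emph{Large shifts.} Suppose that $N^{10}\le L\le n^{1/10}$ and $\theta^{(j)}\ll L^{j+4}$ for $j\ge1$. We claim that $c(u)$ is negligible for $u\ge L^6$.

We treat $e(\theta(t(x)))$ as an amplitude varying on the scale $n/L^5$. Write $U=U'+U''$, where $U'$ is the part containing $s_k$. It has length $O(N^8)$. At frequencies within $4/N$ of zero, each period of $s_k$ contributes a $q$th difference, so the Fourier transform of $U'$ is $O(N^{8-q})$. At all other frequencies, the transform of $U''$ is smaller than any power of $n$, by \eqref{eq:nonstat} and a smooth partition of unity. So the cross-correlation of $U'$ and $U''$ is negligible when $q$ is large.

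For the autocorrelations of $U''$ and $Y$, use a smooth partition of unity at the scale $\tilde X=\min\big(X(x),X(x+u),n/L^5\big)$. The phase has derivative $t(x+u)-t(x)$, which is $\gg u/n$ and at most $1-1/(2N)$ on the relevant supports. If $u$ is small compared with $X(x)$ or $X(x+u)$, then \eqref{eq:nonstat} applies with $\Delta\asymp u/(N^2X(x))$. Otherwise it applies with $\Delta=N^{-2}$. In each case
\[
\tilde X\Delta\gg\min\big(u/N^2,\ u/L^5,\ N^6\big)\ge N,
\]
and the claim follows.

\emph{Small shifts.} Put $L_0=N^{60}$ and $L_{j+1}=L_j^6$. When $\theta=0$ and $0<u\le L_0$, the comparison at the start of the proof of Lemma~\ref{lem:chirp} gives
\[
c(u)=\nu\int h(t)e(ut)\,dt+O(L_0^2)=O(L_0^2).
\]
Suppose inductively that $c(u)\ll\varepsilon_j\le L_0^2$ for $0<u\le L_j$, and that $c(u)$ is negligible for larger~$u$. Let $g$ be the real trigonometric polynomial of degree at most $L_j$ and mean zero for which
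\[
2\pi iu\int_0^1g(t)e(ut)\,dt=-c(u)\quad\mbox{for $0<u\le L_j$},
\]
and add $g\chi$ to $\theta'$. The claim applies with $L=L_j$, so shifts beyond $L_{j+1}$ remain negligible.

For $u\le L_{j+1}$, the only terms of $c(u)$ that change lie where $t'\asymp1/n$. There the old terms from $U$ and $Y$ sum to $e(ut(k))+O(L_j^C/n)$, for an absolute constant $C$. They are multiplied by
\[
1+2\pi iu\,(g\chi)(t(k))\,t'(k)+O(\varepsilon_jL_j^C/n^2).
\]
Replace the sum over $k$ by an integral, and recall that the translates of $\chi$ sum to~1. After enlarging $C$, we find that $c(u)$ changes by
\[
2\pi iu\int_0^1g(t)e(ut)\,dt+O(\varepsilon_jL_j^C/n).
\]
If $\varepsilon$ is small enough that $L_j^C\le\sqrt n$ for all $j\le2\alpha+3$, we may therefore take $\varepsilon_{j+1}=\varepsilon_jn^{-1/2}+n^{-\alpha}$. After $\lceil2\alpha\rceil+2$ steps, every $c(u)$ with $u>0$ is negligible.
\end{proof}

\section{Open Questions}\label{sec:open}

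In this section, we collect three questions that our methods do not answer. The constants in the proof of Theorem~\ref{thm:main} are poor, but we know of no exceptional length.
\begin{enumerate}
\item[Q1.] Is there a unimodular Golay triad of every length?
\end{enumerate}
For pairs, the perturbations (ii) of Section~\ref{sec:existence} lose half their freedom, and we cannot remove the error in Theorem~\ref{thm:pairs}.
\begin{enumerate}
\item[Q2.] Is there a unimodular Golay pair of every sufficiently large length?
\end{enumerate}
The nonexistence theorem of \cite{avis} shows that cube roots of unity do not suffice for triads of all large lengths.
\begin{enumerate}
\item[Q3.] Is there a finite unimodular alphabet over which Golay sets of some fixed size exist for all sufficiently large lengths?
\end{enumerate}

\end{document}
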